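\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\mm}{\mathsf{m}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Lehmer's Conjecture and Sparse Initial Segments]
{Lehmer's Conjecture for Polynomials with a Sparse Initial Segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrowolski, Lawton, and Schinzel proved Lehmer's conjecture for
polynomials with a bounded number of nonzero coefficients. We prove
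that it is enough to bound the number of nonzero terms among the first
$\e\deg(f)$ coefficients of~$f$. Nothing is assumed about the sizes of
these terms, about the remaining coefficients, or about the
factorization of~$f$. We also treat polynomials whose first $\e\deg(f)$
coefficients are constant or periodic. The same statements with
$o(\deg f)$ in place of $\e\deg(f)$ would imply the full conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

Let
\begin{equation}
  \label{eqn:f}
  f(X)=X^D+c_1X^{D-1}+\cdots+c_D\in\ZZ[X],\qquad c_0=1,
\end{equation}
and let $h$ be the absolute logarithmic height. According to Lehmer's
conjecture~\cite{Leh}, there is an absolute constant $C>0$ such that
\begin{equation}
  \label{eqn:lehmer}
  \sum_{f(\a)=0}h(\a)\ge C
\end{equation}
whenever some root of~$f$ is neither zero nor a root of unity. We call
such an~$f$ \emph{noncyclotomic}. Apart from the constant, the best
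bound known for all~$f$ is still the bound $C(\log\log D/\log D)^3$ of
Dobrowolski~\cite{Dob79}. Smyth~\cite{Smy} proved~\eqref{eqn:lehmer}
for nonreciprocal polynomials, and Dimitrov~\cite{Dim} proved the
weaker conjecture of Schinzel and Zassenhaus.

Two well-known kinds of conditions on the coefficients
imply~\eqref{eqn:lehmer}. The first kind consists of congruences, for
polynomials with no cyclotomic factors. Borwein, Dobrowolski, and
Mossinghoff~\cite{BoDoMo} treat the case in which all of the $c_j$ are
congruent to~$1$ modulo some $m\ge2$. Silverman~\cite{Sil} needs only
that $1+X+\cdots+X^{n-1}$ divides~$f$ modulo~$m$ for some
$n\ge\max\{\e D,2\}$. See~\cite{JhTh,Sam} for other results of this
type. The second kind is sparsity.

\begin{theorem}
\label{thm:DLS}
\textup{(Dobrowolski, Lawton, Schinzel \cite{DoLaSc})}
For every $k$ there is a constant $C_k>0$ such that every noncyclotomic
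polynomial~\eqref{eqn:f} with at most~$k$ nonzero coefficients
satisfies
\[
  \sum_{f(\a)=0}h(\a)\ge C_k.
\]
\end{theorem}

Refinements are given in~\cite{Dob06,DoSm}. Our main result says that
the hypothesis is needed only for an arbitrarily small fixed proportion
of the coefficients. A quantitative version is
Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:intro}
For every $k\ge1$ and $0<\e\le1$ there is an effectively computable
constant $C_{k,\e}>0$ with the following property. If the noncyclotomic
polynomial~\eqref{eqn:f} satisfies
\begin{equation}
  \label{eqn:sparse}
  \#\{j:0\le j<\e D\text{ and }c_j\ne0\}\le k,
\end{equation}
then
\[
  \sum_{f(\a)=0}h(\a)\ge C_{k,\e}.
\]
\end{theorem}

We allow $f$ to be reducible and to have cyclotomic or repeated
factors. This lets us deduce results for initial segments that are not
sparse. The following special case of Corollary~\ref{cor:periodic} is a
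counterpart of the theorems in~\cite{BoDoMo,Sil}.

\begin{theorem}
\label{thm:ones}
There is an absolute constant $c>0$ such that every noncyclotomic
polynomial~\eqref{eqn:f} with $c_0=c_1=\cdots=c_{n-1}=1$, where
$1\le n\le D$, satisfies
\[
  \sum_{f(\a)=0}h(\a)\ge c\,(n/D)^{120}.
\]
\end{theorem}

These results fall short of Lehmer's conjecture. They do not improve
Dobrowolski's bound for a general polynomial, and we prove nothing about
the elliptic analogue studied in~\cite{Sil}. On the other hand, the
length $\e D$ in~\eqref{eqn:sparse} cannot be replaced by any $o(D)$
without proving the whole conjecture; see Remark~\ref{rem:sharp}.

\begin{remark}
We indicate how our method is related to earlier ones. In terms of
$F(x)=x^Df(1/x)$, our hypotheses are congruences modulo~$x^n$. The
congruences modulo~$m$ in~\cite{BoDoMo,Sam,Sil} make a resultant large,
whereas the resultant of~$F$ and~$x^n$ is~$\pm1$. Further, in contrast
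to the situation of Theorem~\ref{thm:DLS}, we have no useful bound for
$|F|$ on the unit circle. We therefore work with a M\"obius transform of
$xF'/F$. It is bounded on the circle for every reciprocal~$F$, and an
inequality of Mahler~\cite{Mah} controls its poles in the disk.

Two other ingredients are borrowed. The use of Blaschke products that
are close to~$1$ in order to control integer Taylor coefficients is
familiar from Smyth's work~\cite{Smy}. The integrality of the exponents
in $F=\prod(1-x^d)^{a_d}$ expresses the congruences between power sums
that underlie~\cite{Dim,Dob78}. We show that if the Mahler measure
of~$f$ is very small, then few of the~$a_d$ are nonzero. This is done
first for $d$ up to a small multiple of~$D$, and then for $d$ up to a
large multiple of~$D$, which forces $f$ to be cyclotomic.
\end{remark}

\section{A Reformulation in Terms of the Logarithmic Derivative}
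\label{section:reform}

We begin with notation. The letters $c$ and $C$ denote positive,
effectively computable absolute constants, which may change from one
occurrence to the next. We write $\DD$ for the open unit disk.
Integrals, measures, and $L^p$ norms on the unit circle refer to
normalized arc length. For a sequence $u=(u_j)_{j\ge1}$, we write
$\|u\|_p$ for its $\ell^p$ norm, and $u_{<j}$ and $u_{\le j}$ for its
truncations.

\begin{definition}
For a nonzero polynomial $P\in\CC[x]$ and for $\rho>0$ we set
\[
  \mm(P)=\int\log|P|\qquad\text{and}\qquad P_\rho(x)=P(\rho x).
\]
The \emph{length} of~$P$ is the sum of the absolute values of its
coefficients.
\end{definition}

If $P(0)=1$, then Jensen's formula reads
\begin{equation}
  \label{eqn:jensen}
  \mm(P_\rho)=\sum_{P(z)=0}\log^+(\rho/|z|).
\end{equation}

\begin{definition}
To the polynomial~\eqref{eqn:f} we attach
\[
  F(x)=x^Df(1/x)=1+c_1x+\cdots+c_Dx^D.
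\]
Like every element of $1+x\ZZ[[x]]$, it has a unique formal expansion
\[
  F(x)=\prod_{d\ge1}(1-x^d)^{a_d}\qquad\text{with $a_d\in\ZZ$.}
\]
We call the $a_d$ the \emph{exponents} of~$F$. Those with $d<n$ depend
only on $F$ modulo~$x^n$. We also set
\[
  \Phi(x)=\frac{xF'(x)}{F(x)}=-\sum_{j\ge1}s_jx^j.
\]
\end{definition}

Thus $s_j$ is the sum of the $j$th powers of the roots of~$f$, and
\begin{equation}
  \label{eqn:mobius}
  s_j=\sum_{d\mid j}da_d,\qquad ja_j=\sum_{d\mid j}\mu(j/d)s_d.
\end{equation}

\begin{remark}
\label{rem:smyth}
The sum in~\eqref{eqn:lehmer}, in which roots are counted with
multiplicity, is equal to $\mm(F)$. Smyth's theorem~\cite{Smy} says that
a nonzero algebraic integer that is not conjugate to its inverse has
Mahler measure at least $1.3247\ldots$. So if $\mm(F)\le1/4$, then
\begin{equation}
  \label{eqn:recip}
  F(x)=\pm x^{\deg F}F(1/x).
\end{equation}
We may therefore assume~\eqref{eqn:recip} when proving our lower bounds.
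\end{remark}

All of our Blaschke products are finite and are normalized to be
positive at~$0$. If $b$ is such a product and $b(0)\ge e^{-\delta}$,
then
\begin{equation}
  \label{eqn:nearone}
  \|1-b\|_2^2=2-2b(0)\le2\delta.
\end{equation}

\begin{proposition}
\label{prop:theta}
Assume~\eqref{eqn:recip}, let $\Lambda\ge D$ be an integer, and let
\[
  \Theta=\frac{\Lambda}{\Lambda-\Phi}.
\]
Then $\Re\Phi\le D/2$ on the unit circle, away from the zeros of~$F$.
Further, there is a Blaschke product~$B$ with $B(0)\ge e^{-\mm(F)}$ such
that $g=B\Theta$ is holomorphic on the closed unit disk and satisfies
\[
  |g|\le\left(1-\frac{D}{2\Lambda}\right)^{-1}\le2
\]
there.
\end{proposition}

\begin{proof}
By~\eqref{eqn:recip}, we have $\Phi(x)+\Phi(1/x)=\deg F$, so
$\Re\Phi=\frac12\deg F$ on the circle. Hence the rational
function~$\Theta$ is bounded on the circle by
$\Lambda/(\Lambda-D/2)$.

We write $\Theta=\Lambda F/E$ with $E=\Lambda F-xF'$. The polynomial
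$x^\Lambda F(1/x)$ has degree~$\Lambda$, and its derivative is
$x^{\Lambda-1}E(1/x)$. Mahler's inequality~\cite{Mah}
\[
  \mm(P')\le\log\deg(P)+\mm(P)
\]
therefore gives $\mm(E)\le\log\Lambda+\mm(F)$. Since $E(0)=\Lambda$,
Jensen's formula shows that
\[
  \sum_{E(z)=0,\ z\in\DD}\log(1/|z|)\le\mm(F).
\]
We take for $B$ the Blaschke product with these zeros and apply the
maximum principle.
\end{proof}

\section{A Height Bound for Polynomials That Begin Like a Cyclotomic
Product}
\label{section:top}

In this section we assume that few of the first~$n$ exponents of~$F$ are
nonzero. The next section reduces Theorem~\ref{thm:intro} to this case.

\begin{theorem}
\label{thm:top}
Let $f$ be noncyclotomic, let $1\le n\le D$, and let
$S=\sum_{d<n}|a_d|$. Then
\[
  \sum_{f(\a)=0}h(\a)\ge c\,(S+D/n)^{-120}.
\]
\end{theorem}

For the rest of this section we set
\[
  \Lambda=D+4Sn,\qquad \s=\Lambda/n\ge1,
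\]
and we split $\Phi=P+Y$, where
\[
  P=-\sum_{j<n}s_jx^j\qquad\text{and}\qquad
  Y=\sum_{j\ge n}y_jx^j=-\sum_{j\ge n}s_jx^j.
\]
The proof rests on two lemmas. The first is analytic. It compares $Y$
with a series whose coefficients grow slowly.

\begin{lemma}
\label{lemma:analytic}
Assume that $\mm(F)\le1/4$, and let $\beta=3\,\mm(F)^{1/4}$. There is a
sequence $(z_j)_{j\ge n}$ with the following properties\textup:
\begin{enumerate}
\item[\textup{(a)}]
For every integer $I\ge1$ we have $\sum_{n\le j<In}|z_j|^2\le\Lambda^2I$.
\item[\textup{(b)}]
If $K$ is an integer with $K\beta\le1/2$, and if $n\le j<Kn$, then
\[
  |y_j-z_j|\le2K\beta\bigl(3\Lambda K+\|y_{<j}\|_2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
From~\eqref{eqn:mobius} we get $\sum_{j<n}|s_j|\le Sn$, so
$|P|\le Sn\le\Lambda/4$ on the closed disk. On the circle we then have
$\Re Y\le D/2+Sn\le\Lambda/2$. It follows that the rational function
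\[
  w=\frac{Y}{\Lambda-Y}
\]
satisfies $|w|\le1$ on the circle. It vanishes to order at least~$n$
at~$0$.

To locate the poles of~$w$, we take $B$ and $g$ from
Proposition~\ref{prop:theta} and compute
\[
  1+w=\frac{\Lambda}{\Lambda-\Phi+P}=\frac{g}{B+q},
  \qquad\text{where $q=Pg/\Lambda$.}
\]
Here $q$ is holomorphic on the closed disk, with $q(0)=0$ and
$|q|\le1/2$. Thus $\int\log|1+q|=0$. On the circle, both $|B+q|$ and
$|1+q|$ are at least~$1/2$, so their logarithms differ by at most
$2|1-B|$. Using~\eqref{eqn:nearone}, we find that
\[
  \int\log|B+q|-\log B(0)\le2\sqrt{2\mm(F)}+\mm(F)\le4\sqrt{\mm(F)}.
\]
Let $b$ be the Blaschke product formed with the zeros of $B+q$ in~$\DD$.
By Jensen's formula, the left-hand side is $-\log b(0)$. A second use
of~\eqref{eqn:nearone} gives
\[
  \|1-b\|_2\le\beta.
\]
The function $v=bw$ is holomorphic on the closed disk, is bounded
by~$1$, and vanishes to order at least~$n$ at~$0$. We define the $z_j$
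by
\[
  Z=\frac{\Lambda v}{1+v}=\sum_{j\ge n}z_jx^j.
\]

For $I\ge1$, let $p_I(t)=\sum_{l=1}^{I-1}(-1)^{l-1}t^l$. Since
$Y=\Lambda w/(1+w)$, we have
\begin{equation}
  \label{eqn:YZ}
  Y\equiv\Lambda p_I(w)\quad\text{and}\quad Z\equiv\Lambda p_I(v)
  \pmod{x^{In}}.
\end{equation}
Littlewood's subordination theorem~\cite[Theorem~1.7]{Dur} says that
composition with a holomorphic self-map of~$\DD$ fixing~$0$ does not
increase the $H^2$ norm. Hence $\|p_I(v)\|_2^2\le\|p_I\|_2^2\le I$,
which proves~(a).

For~(b), we let $Q=b^K$, so that $Qp_K(w)$ is holomorphic on the closed
disk. On the circle we have $|1-Q|\le K|1-b|$ and $|w-v|\le|1-b|$. On
the closed disk we have $|p_K|\le K$ and $|p_K'|\le K^2$. Therefore
\[
  \|1-Q\|_2\le K\beta\qquad\text{and}\qquad
  \|Qp_K(w)-p_K(v)\|_2\le2K^2\beta.
\]
We take the coefficient of $x^j$ in $Y-Z=(QY-Z)+(1-Q)Y$. By
\eqref{eqn:YZ} and the Cauchy--Schwarz inequality,
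\[
  |y_j-z_j|\le2\Lambda K^2\beta+K\beta\|y_{\le j}\|_2.
\]
By~(a), we also have
$\|y_{\le j}\|_2\le\|y_{<j}\|_2+\Lambda\sqrt K+|y_j-z_j|$. Since
$K\beta\le1/2$, we obtain~(b).
\end{proof}

The second lemma uses the integrality of the exponents.

\begin{lemma}
\label{lemma:rounding}
Let $(z_j)$ satisfy Lemma~\textup{\ref{lemma:analytic}(a)}, let
$J\ge n$, and suppose that
\begin{equation}
  \label{eqn:close}
  |y_j-z_j|\le n/2\qquad\text{for all $n\le j<J$.}
\end{equation}
Then
\[
  \sum_{d<J}|a_d|\le C\s^8\qquad\text{and}\qquad
  \sum_{d<J}d|a_d|\le C\s^{11}n.
\]
\end{lemma}

\begin{proof}
Let $t_j=\sum_{d\mid j,\,d<n}da_d$. The triangle inequality in $\ell^2$
gives
\[
  \|t_{<In}\|_2\le\sum_{d<n}|a_d|\,d\sqrt{In/d}\le Sn\sqrt I.
\]
Hence the numbers $e_j=-z_j-t_j$, for $j\ge n$, satisfy
\begin{equation}
  \label{eqn:e}
  \sum_{n\le j<In}|e_j|^2\le4\Lambda^2I\qquad\text{for all $I\ge1$.}
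\end{equation}

Let $n\le j<J$. Since $s_i-t_i=\sum_{d\mid i,\,d\ge n}da_d$ for all~$i$,
M\"obius inversion gives
\[
  ja_j=\sum_{d\mid j,\ d\ge n}\mu(j/d)(s_d-t_d).
\]
This sum has at most $j/n$ terms, and $|s_d-t_d-e_d|\le n/2$
by~\eqref{eqn:close}. So $j|a_j|\le j/2+\sum|e_d|$. As $a_j$ is an
integer, we conclude that
\begin{equation}
  \label{eqn:aj}
  |a_j|\le\frac2j\sum_{d\mid j,\ d\ge n}|e_d|.
\end{equation}

At most $j/(2^in)$ divisors of~$j$ lie in $[2^in,2^{i+1}n)$. By
\eqref{eqn:e} and Cauchy--Schwarz, they contribute at most
$C\Lambda\sqrt{j/n}$ to the sum in~\eqref{eqn:aj}. Summing over~$i$
yields
\[
  |a_j|\le C\s\,\frac{1+\log(j/n)}{\sqrt{j/n}}\le C\s(j/n)^{-1/3}.
\]
Thus there is a positive integer $I\le C\s^3$ such that $a_j=0$ for
$In\le j<J$. For the remaining~$j$, inequality~\eqref{eqn:aj} and
Cauchy--Schwarz give
\[
  a_j^2\le\frac4{n^2}\sum_{d\mid j,\ d\ge n}|e_d|^2.
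\]
Each $d\ge n$ has fewer than~$I$ positive multiples below~$In$, so
\[
  \sum_{n\le j<J}|a_j|\le\sum_{n\le j<J}a_j^2
  \le\frac{4I}{n^2}\cdot4\Lambda^2I\le C\s^8.
\]
Adding $S\le\s$ proves the first estimate. The second follows, because
only indices $d<In$ contribute to it.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:top}$]
We have $D\le\s n$. So we can fix an integer $K\le C\s^{11}$ such that
$N=Kn$ is larger than $D$ plus the second bound in
Lemma~\ref{lemma:rounding}. We suppose that $\mm(F)\le c\s^{-120}$ with
$c$ small, so that $\beta\s^{30}$ is small and in particular
$K\beta\le1/2$.

We prove~\eqref{eqn:close} for $n\le J\le N$ by induction on~$J$. It is
vacuous for $J=n$. If it holds for some $J<N$, then
\eqref{eqn:mobius} and Lemma~\ref{lemma:rounding} give
\[
  \|y_{<J}\|_2\le\|s_{<J}\|_2\le\sum_{d<J}|a_d|\,d\sqrt{J/d}\le C\s^8Kn.
\]
Lemma~\ref{lemma:analytic}(b) now shows that
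\[
  |y_J-z_J|\le CK^2\s^8\beta n\le C\s^{30}\beta n\le n/2,
\]
which completes the induction.

We apply Lemma~\ref{lemma:rounding} once more, with $J=N$. Let
\[
  G^{\pm}=\prod_{d<N,\ \pm a_d>0}(1-x^d)^{|a_d|}.
\]
The polynomial $FG^--G^+$ is divisible by~$x^N$, and its degree is at
most $D+\sum_{d<N}d|a_d|<N$. Hence it is zero, and every root of~$F$ is
a root of unity. This contradicts the assumption that $f$ is
noncyclotomic. Since $\s\le4(S+D/n)$, the theorem follows.
\end{proof}

\section{A Height Bound for Polynomials with a Sparse Initial Segment}
\label{section:main}

We now state our main result. Theorem~\ref{thm:intro} follows from~(b)
on taking $n=\lceil\e D\rceil$.

\begin{theorem}
\label{thm:main}
There is an effectively computable absolute constant~$\kappa$ with the
following property. Let $f$ be noncyclotomic, let $1\le n\le D$, and
suppose that at most~$k$ of the coefficients $c_0,\ldots,c_{n-1}$ are
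nonzero.
\begin{enumerate}
\item[\textup{(a)}]
If $H=\max_{j<n}|c_j|$, then
\[
  \sum_{f(\a)=0}h(\a)\ge(2k+\log H+D/n)^{-\kappa}.
\]
\item[\textup{(b)}]
Whatever the sizes of the coefficients,
\[
  \sum_{f(\a)=0}h(\a)\ge(2k+D/n)^{-\kappa k}.
\]
\end{enumerate}
\end{theorem}

We make no attempt to obtain a good value of~$\kappa$. We use two known
facts about sparse polynomials. The first is Nazarov's form of Tur\'an's
lemma~\cite{Naz}. Let $p(\theta)$ be a sum of at most~$k$ terms
$\gamma e^{i\lambda\theta}$, with $\gamma$ complex and $\lambda$ real.
If $E$ is a set of positive measure in an interval~$I$, then
\begin{equation}
  \label{eqn:nazarov}
  \sup_I|p|\le\bigl(C|I|/|E|\bigr)^{k-1}\sup_E|p|.
\end{equation}
The second is due to Akhtari and Vaaler~\cite[Theorem~1.1]{AkVa}, who
sharpened a result in~\cite{DoSm}. Summing their bounds for the
individual coefficients shows that every nonzero $P\in\CC[x]$ with at
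most~$k$ terms satisfies
\begin{equation}
  \label{eqn:AV}
  \operatorname{length}(P)\le2^{k-1}e^{\mm(P)}.
\end{equation}

The next proposition says that a sparse truncation of~$F$ inherits the
small Mahler measure of~$F$, provided that we move slightly inside the
disk. We postpone its proof to Section~\ref{section:transfer}.

\begin{proposition}
\label{prop:transfer}
There is an absolute constant $C_1$ with the following property.
Assume~\eqref{eqn:recip}, let $1\le n\le D$, and suppose that
$A=\sum_{j<n}c_jx^j$ has at most~$k$ terms. Let $0<\rho\le1$, and let
$L\ge2$ be an upper bound for the length of~$A_\rho$. Suppose that
$0<\eta\le1$ and $R$ satisfy
\[
  \mm(F)\le\eta\qquad\text{and}\qquad
  C_1k^2\eta^{-1}\log(LD/n)\le R\le n/2.
\]
Then for $r=1-R/n$ we have
\[
  \mm(A_{\rho r})\le C(k+\log L)\sqrt\eta.
\]
\end{proposition}

We combine this with the following bound for the exponents of a sparse
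polynomial.

\begin{lemma}
\label{lemma:low}
Let $A\in1+x\ZZ[x]$ have at most~$k$ terms and length at most~$L$, let
$a_d$ be its exponents, and let $\tau=k+\log L$. If $0<r\le1$ and
$\mm(A_r)\le c\tau^{-24}$, then
\[
  \sum_{d:\ r^d\ge1/2}|a_d|\le C\tau^4.
\]
\end{lemma}

\begin{proof}
Let $\delta=\mm(A_r)$, and let $b=\sum b_ix^i$ be the Blaschke product
formed with the zeros of~$A_r$ in~$\DD$. Then $b_0=e^{-\delta}$, and
$A_r=(b/b_0)O$, where $O$ is a polynomial with no zeros in~$\DD$ and
with $O(0)=1$. We write
\[
  \log A=-\sum\ell_jx^j,\quad
  \log O=-\sum o_jx^j,\quad
  \log(b/b_0)=-\sum u_jx^j,
\]
so that
\begin{equation}
  \label{eqn:lou}
  r^j\ell_j=o_j+u_j.
\end{equation}

The supremum of $|A_r|$ on the circle lies between $1$ and~$L$. By
\eqref{eqn:nazarov}, for every $\lambda>0$ the set on which
$\log|A_r|<-\lambda$ has measure at most $Ce^{-\lambda/k}$. Hence
$\bigl\|\log|A_r|\bigr\|_2\le C\tau$. On the circle we have
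$\log|O|=\log|A_r|-\delta$, so Parseval's formula gives
\[
  \|o\|_2\le C\tau.
\]
Next we compare coefficients in $xb'=-b\sum ju_jx^j$ to get
\[
  b_0u_j=-b_j-\sum_{i=1}^{j-1}\Bigl(1-\frac ij\Bigr)b_iu_{j-i}.
\]
Since $b_0\ge1/2$ and $\sum_{i\ge1}|b_i|^2=1-b_0^2\le2\delta$, it
follows that
\begin{equation}
  \label{eqn:uj}
  |u_j|\le3\sqrt\delta\,\bigl(1+\|u_{<j}\|_2\bigr).
\end{equation}

Let $U=C_2\tau^4$, where $C_2$ is a large absolute constant. We show by
induction that $\|u_{\le j}\|_2\le U$ for all~$j$ with $r^j\ge1/2$.
Suppose that $\|u_{<j}\|_2\le U$. Then~\eqref{eqn:uj} gives
$\|u_{\le j}\|_\infty\le6\sqrt\delta\,U$. If the constant~$c$ is small
enough in terms of~$C_2$, we deduce that $\|u_{\le j}\|_2\le2U$ and
\[
  \|u_{\le j}\|_3^3\le24\sqrt\delta\,U^3\le1.
\]
By~\eqref{eqn:lou}, we then have $\|\ell_{\le j}\|_3\le C\tau$. Here and
in the rest of the proof, $C$ does not depend on~$C_2$.

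Formula~\eqref{eqn:mobius}, applied to~$A$, says that $a$ is the
Dirichlet convolution of~$\ell$ with $\mu(d)/d$, and that $\ell$ is the
Dirichlet convolution of~$a$ with $1/d$. We apply Young's inequality on
the multiplicative group of positive rationals. It gives
\[
  \|a_{\le j}\|_4\le\zeta(12/11)^{11/12}\|\ell_{\le j}\|_3\le C\tau.
\]
The $a_d$ are integers, so
\begin{equation}
  \label{eqn:al1}
  \|a_{\le j}\|_1\le\|a_{\le j}\|_4^4\le C\tau^4.
\end{equation}
Young's inequality now gives
$\|\ell_{\le j}\|_2\le\zeta(2)^{1/2}\|a_{\le j}\|_1\le C\tau^4$. So
\eqref{eqn:lou} yields $\|u_{\le j}\|_2\le C\tau^4\le U$, provided that
$C_2$ is large enough. This completes the induction, and
\eqref{eqn:al1} is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
By Remark~\ref{rem:smyth}, we may assume~\eqref{eqn:recip}.

(a) Let $\s=2k+\log H+D/n\ge3$, let $L=2kH$, and let
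$\tau=k+\log L\le C\s$. We take $\eta=c\tau^{-50}$ with $c$ small, and
we may assume that $\mm(F)\le\eta$. Let
\[
  R=C_1k^2\eta^{-1}\log(LD/n)\le C\s^{53}
  \qquad\text{and}\qquad n'=\lceil n/(2R)\rceil.
\]
We claim that $\sum_{d<n'}|a_d|\le C\tau^4$. If $n\le2R$, then the sum
is empty. Otherwise we apply Proposition~\ref{prop:transfer} with
$\rho=1$. It gives $\mm(A_r)\le C\tau\sqrt\eta$, so the hypothesis of
Lemma~\ref{lemma:low} is satisfied. For $d<n'$ we have
$r^d\ge1-dR/n\ge1/2$, and the $d$th exponents of $A$ and $F$ are equal.
This proves the claim.

Since $D/n'\le2RD/n\le C\s^{54}$, Theorem~\ref{thm:top} with~$n'$ in
place of~$n$ gives $\mm(F)\ge c\s^{-54\cdot120}$. This implies~(a).

(b) Now let $\s=2k+D/n\ge3$ and $L=2^k$. We take $\eta=ck^{-2}$, with
$c$ so small that the bound in Proposition~\ref{prop:transfer} is at
most~$1/3$. We may again assume that $\mm(F)\le\eta$. Let $R=\s^{C_3}$,
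where the absolute constant $C_3$ is large enough to ensure that
\[
  R\ge C_1k^2\eta^{-1}\log\bigl(L(6R)^kD/n\bigr).
\]
Let $n'$ be an integer with $(6R)^{-k}n\le n'\le n$, and let
$A=\sum_{j<n'}c_jx^j$. We claim that
\begin{equation}
  \label{eqn:descent}
  \mm(A)>\log2\quad\Longrightarrow\quad\deg A\ge n'/(6R).
\end{equation}
Indeed, such an~$A$ is not constant, so we may assume that $n'>2R$. We
choose $\rho<1$ with $\mm(A_\rho)=\log2$. By~\eqref{eqn:AV}, the length
of~$A_\rho$ is at most~$L$. Proposition~\ref{prop:transfer} then gives
$\mm(A_{\rho r})\le1/3$ for $r=1-R/n'$. Using~\eqref{eqn:jensen}, we
find that
\[
  \frac13\le\mm(A_\rho)-\mm(A_{\rho r})\le\deg(A)\log\frac1r
  \le\frac{2R\deg A}{n'},
\]
which proves~\eqref{eqn:descent}.

We start with $n'=n$. As long as $\mm(A)>\log2$, we replace $n'$ by
$\deg A$, which removes one term from~$A$. After at most $k-1$ steps we
reach an integer $n'\ge(6R)^{-k}n$ for which $\mm(A)\le\log2$. By
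\eqref{eqn:AV}, we have $|c_j|\le2^k$ for all $j<n'$. Applying~(a)
with~$n'$ in place of~$n$ gives
\[
  \mm(F)\ge\bigl(3k+(6R)^kD/n\bigr)^{-\kappa}\ge\s^{-Ck}.
\]
This is~(b), after enlarging~$\kappa$.
\end{proof}

\section{Other Conditions on the Leading Coefficients}
\label{section:other}

Multiplying $f$ by a cyclotomic polynomial does not change the sum of
the heights of its roots. This extends Theorem~\ref{thm:intro} to many
initial segments that are not sparse.

\begin{definition}
A sequence indexed by an interval of integers has \emph{type $(q,e)$} if
on each residue class modulo~$q$ it agrees with a polynomial of degree
less than~$e$. Thus constant sequences have type $(1,1)$, and sequences
of period~$q$ have type $(q,1)$.
\end{definition}

\begin{corollary}
\label{cor:periodic}
Fix integers $q,e,t\ge1$ and a real number $0<\e\le1$. Then Lehmer's
conjecture~\eqref{eqn:lehmer} holds for the polynomials~\eqref{eqn:f}
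such that the sequence $(c_j)_{0\le j<\e D}$ can be cut into at most~$t$
consecutive blocks of type $(q,e)$. If $c_0=\cdots=c_{n-1}=1$ with
$1\le n\le D$, then the lower bound may be taken to be $c\,(n/D)^{120}$.
\end{corollary}

\begin{proof}
We replace $f$ by $(X^q-1)^ef$, whose degree is at most $(1+qe)D$. This
replaces $F$ by $(1-x^q)^eF$. The coefficient of~$x^j$ in the new
polynomial vanishes whenever $j-qe$ and~$j$ lie in the same block. So at
most $qet$ of its coefficients with $j<\e D$ are nonzero, and
Theorem~\ref{thm:main}(b) applies.

For the last statement, we note that $(1-x)F\equiv1\pmod{x^n}$. Hence
Theorem~\ref{thm:top} applies to $(X-1)f$ with $S=0$.
\end{proof}

\begin{remark}
By~\eqref{eqn:mobius}, the case $S=0$ of Theorem~\ref{thm:top} can also
be stated in terms of traces. Let $\a$ be a nonzero algebraic integer of
degree~$D$ that is not a root of unity, and let $0<\e\le1$. If
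$\operatorname{Tr}(\a^j)=0$ for all $1\le j<\e D$, then
$h(\a)\ge c\e^{120}/D$.
\end{remark}

\begin{remark}
\label{rem:sharp}
Let $\e(D)$ be any positive function that tends to~$0$. Suppose that
\eqref{eqn:lehmer} were known for all noncyclotomic polynomials with
$c_j=0$ for $1\le j<\e(D)D$. If $f$ is an arbitrary noncyclotomic
polynomial of degree~$d$, then $f(X^\nu)$ has the same Mahler measure,
has degree $\nu d$, and has $c_j=0$ for $1\le j<\nu$. For large~$\nu$ we
have $\e(\nu d)\nu d\le\nu$, so~\eqref{eqn:lehmer} would hold for~$f$.
The polynomials $(1+X+\cdots+X^{\nu-1})f(X^\nu)$ lead to the same
conclusion for initial segments consisting of~$1$'s.
\end{remark}

\begin{remark}
A common generalization of Theorem~\ref{thm:ones} and~\cite{BoDoMo}
would assume only that $f$ has no cyclotomic factors and that its first
$\e D$ coefficients are odd. Our method does not reach this case,
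because a congruence modulo~$2$ gives no upper bound for the power
sums~$s_j$.
\end{remark}

\section{Proof of Proposition~\ref{prop:transfer}}
\label{section:transfer}

We show that the zeros of $A_\rho$ that are not too close to the circle
lie above a small set of directions. The following lemma says that this
is enough.

\begin{definition}
For $z\in\DD\smallsetminus\{0\}$, we let
\[
  \Gamma(z)=\bigl\{ze^{i\theta}:|\theta|\le1-|z|\bigr\}.
\]
The radial projection of this arc to the unit circle is the
\emph{shadow} of~$z$.
\end{definition}

\begin{lemma}
\label{lemma:shadow}
Let $P\in\CC[x]$ have at most~$k$ terms and length at most~$L$, with
$P(0)=1$. Let $E$ be a measurable subset of the circle that contains the
shadow of every zero of~$P$ in~$\DD$. Then
\[
  \mm(P)\le C(k+\log L)\sqrt{|E|}.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be obtained from~$\DD$ by removing the closed radial
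segments that join the zeros of~$P$ in~$\DD$ to the circle. Then
$\Omega$ is star-shaped about~$0$, and there is a holomorphic branch of
$\log P$ on~$\Omega$ with $\log P(0)=0$.

We first use a classical argument to bound $\arg P$. For
fixed~$\theta$, the real polynomial $t\mapsto\Re P(te^{i\theta})$ has at
most~$k$ terms and has constant term~$1$. By Descartes' rule of signs,
it has at most $k-1$ positive zeros. It vanishes whenever $\arg P$ is an
odd multiple of~$\pi/2$, so $|\arg P|\le\pi k$ on~$\Omega$.

Let $\psi:\DD\to\Omega$ be a conformal map with $\psi(0)=0$. It extends
continuously to the closed disk, because $\partial\Omega$ is locally
connected. Let $T$ be the set of points of the circle that $\psi$ maps
into~$\DD$, and hence onto the removed segments. At every point of these
segments in~$\DD$, the Poisson integral of the characteristic function
of~$E$ is at least~$c$. Indeed, such a point lies on the radius through
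a zero~$z$, at distance at most $1-|z|$ from the circle, and $E$
contains the shadow of~$z$. Composing the Poisson integral with~$\psi$
and using the mean value property gives
\[
  |T|\le C|E|.
\]

Let $b$ be the Blaschke product formed with the zeros of~$P$ in~$\DD$,
and consider the harmonic function $V=-\log|b\circ\psi|$. We have
$V(0)=\mm(P)$. The maximum principle gives $|P|\le L|b|$ on~$\DD$, so
\[
  0\le V\le\log L-\log|P\circ\psi|.
\]
The holomorphic function $(\log P)\circ\psi$ vanishes at~$0$. So its
real and imaginary parts have the same $L^2$ norm on each circle
centered at~$0$, and this norm is at most~$\pi k$. It follows that $V$
is the Poisson integral of a boundary function whose $L^2$ norm is at
most $\log L+\pi k$. This boundary function vanishes outside~$T$, so
Cauchy--Schwarz gives
\[
  V(0)\le(\log L+\pi k)\sqrt{|T|}.\qedhere
\]
\end{proof}

We also need Hall's lemma; see~\cite{MaSu} for the version in the disk.
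It says that the harmonic measure at~$0$ of a compact set
$\Gamma\subset\DD\smallsetminus\{0\}$, relative to
$\DD\smallsetminus\Gamma$, is at least $c|E|$, where $E$ is the radial
projection of~$\Gamma$ to the circle. Consequently, if $u$ is a
nonnegative superharmonic function on~$\DD$, then
\begin{equation}
  \label{eqn:hall}
  |E|\cdot\inf_\Gamma u\le Cu(0).
\end{equation}

\begin{proof}[Proof of Proposition~$\ref{prop:transfer}$]
Let $\Lambda=\lceil D/\eta\rceil$, and take $B$ and $g$ from
Proposition~\ref{prop:theta}. They satisfy
$g\cdot(\Lambda F-xF')=\Lambda BF$. Since $A\equiv F\pmod{x^n}$, the
holomorphic function
\[
  W=g\cdot(\Lambda A-xA')-\Lambda BA
\]
vanishes to order at least~$n$ at~$0$. For $|x|=\rho$ we have
$|A|\le L$ and $|xA'|\le nL\le\Lambda L$, so $|W|\le5\Lambda L$. By
Schwarz's lemma, $|W(\rho x)|\le5\Lambda L|x|^n$ for $x\in\DD$. Solving
for $xA'$, we find that
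\begin{equation}
  \label{eqn:ode}
  |xA_\rho'(x)|\le6\Lambda|A_\rho(x)|+10\Lambda L|x|^n
  \quad\text{whenever $|g(\rho x)|\ge\tfrac12$.}
\end{equation}

We define
\[
  \tilde g(x)=\Bigl(1-\frac{D}{2\Lambda}\Bigr)g(\rho x)
  \quad\text{and}\quad
  u=\log\frac1{|\tilde g|}+\frac{\eta}{\log L}\log\frac{L}{|A_\rho|}.
\]
Both terms of~$u$ are nonnegative and superharmonic on~$\DD$, and
\begin{equation}
  \label{eqn:u0}
  u(0)\le\frac D\Lambda+\mm(F)+\eta\le3\eta.
\end{equation}

Let $z$ be a zero of~$A_\rho$ with $|z|<r$, and let $t=1-|z|$. Then
$nt>R$, and in particular $t>1/\Lambda$. We claim that $u\ge c$ on the
arc~$\Gamma(z)$. To see this, we consider the shorter arc
\[
  \Gamma_0=\{ze^{i\theta}:|\theta|\le1/\Lambda\}\subset\Gamma(z).
\]

Suppose first that $|g(\rho x)|<1/2$ at some point $x\in\Gamma_0$. Then
$|\tilde g(x)|<1/2$. The arc $\Gamma(z)$ has length at most~$1$ in the
hyperbolic metric $|dx|/(1-|x|^2)$. So the Schwarz--Pick lemma gives
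$|\tilde g|\le1-c$ on all of~$\Gamma(z)$, and the claim follows.

Otherwise~\eqref{eqn:ode} holds throughout~$\Gamma_0$. Since
$A_\rho(z)=0$ and $|z|^n\le e^{-nt}$, Gr\"onwall's inequality gives
$|A_\rho|\le CLe^{-nt}$ on~$\Gamma_0$. We apply~\eqref{eqn:nazarov} to
$\theta\mapsto A_\rho(ze^{i\theta})$ and use $\Lambda\le2D/\eta$. This
shows that at every point of~$\Gamma(z)$,
\[
  \log\frac{L}{|A_\rho|}\ge nt-k\log(C\Lambda t)
  \ge nt-k\log(nt)-k\log\frac{CD}{\eta n}.
\]
We have $nt\ge C_1k^2\eta^{-1}\log(LD/n)$. So if $C_1$ is large enough,
then the right-hand side is at least $\eta^{-1}\log L$. Hence $u\ge1$
on~$\Gamma(z)$, and the claim is proved.

Let $E$ be the union of the shadows of the zeros~$z$ of~$A_\rho$ with
$|z|<r$. The claim, together with~\eqref{eqn:hall} and~\eqref{eqn:u0},
gives $|E|\le C\eta$. The zeros of $A_{\rho r}$ in~$\DD$ are the
points~$z/r$, and the shadow of~$z/r$ is contained in the shadow of~$z$.
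Since $A_{\rho r}$ has length at most~$L$, Lemma~\ref{lemma:shadow}
yields
\[
  \mm(A_{\rho r})\le C(k+\log L)\sqrt\eta.\qedhere
\]
\end{proof}

\end{document}
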